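# A short elementary proof of the Keevash–Long theorem on codes with a forbidden distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash and Long proved that a code in $[q]^n$ missing one Hamming distance $d\in(\epsilon n,(1-\epsilon)n)$, with $d$ even if $q=2$, has at most $q^{(1-\delta)n}$ words, where $\delta>0$ depends only on $\epsilon$. We prove this from scratch by two short inductions on the number of coordinates. The proof quotes no theorem and gives $\delta=\epsilon^3/180000$ for all $n$ and $q$. The second induction also yields the Frankl–Rödl forbidden intersection theorem.

## 1. Introduction

A code $C\subseteq[q]^n$ *avoids* $d\ge1$ if no two of its words are at Hamming distance $d$.

**Theorem 1** (Keevash–Long [9]). *For every $\epsilon\in(0,1/2)$ there is $\delta>0$ with the following property. Let $q\ge2$ and $\epsilon n<d<(1-\epsilon)n$, with $d$ even if $q=2$. If $C\subseteq[q]^n$ avoids $d$, then $|C|\le q^{(1-\delta)n}$.*

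### Previous work

Frankl and Rödl [5] proved this with $\delta$ depending on $q$ as well as $\epsilon$. They deduced it from their forbidden intersection theorem, whose proof combines a density increment with an isoperimetric inequality. Dodos and Karamanlis [3] refined that method to obtain subgaussian bounds for forbidden intersections of sets.

The uniformity in $q$ is due to Keevash and Long, and theirs is the only proof of it that I know. It uses dependent random choice to combine:

- Frankl's bound for codes with restricted distances modulo a prime [4];
- the Baker–Harman theorem on sums of three almost equal primes [2];
- the Ahlswede–Khachatrian diametric theorem [1].

For $q=2$ they use the Frankl–Rödl theorem, which they reprove from the Frankl–Wilson theorem [6]. Later work [7, 8] finds the exact maximum when $n-d$ is much smaller than $n$, but does not cover the range of Theorem 1.

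### What is new

We give a self-contained proof of Theorem 1 that uses none of these tools. It establishes two explicit bounds.

**Theorem 2.** *Let $q\ge2$ and $0<d<n$, and put $t=\min(d,n-d)$. Suppose that $C\subseteq[q]^n$ avoids $d$. Then*

**(a)** $|C|\le 3^n q^{\,n-t/4}$;

**(b)** $|C|\le q^n\exp\big(-t^2/(20000n)\big)$, *provided that $q\ge3$ or $d$ is even.*

*Proof of Theorem 1 from Theorem 2.* We have $t>\epsilon n$. If $q\ge3^{8/\epsilon}$, then (a) gives $|C|\le q^{(1-\epsilon/8)n}$. Otherwise $\ln q<9/\epsilon$, and (b) gives
$$|C|\le q^ne^{-\epsilon^2n/20000}\le q^{(1-\epsilon^3/180000)n}.\qquad\square$$

The main new ingredient is Lemma 3, which gives (a) and hence the uniformity in $q$. For bounded $q$ we could simply cite Frankl and Rödl. Instead we prove (b) by a simplified form of their argument that needs no isoperimetric or concentration inequality. Sections 2 and 3 are independent, and together they prove Theorem 2. Section 4 derives the forbidden intersection theorem for sets.

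The idea of passing to unions and intersections of sections, used in both inductions, comes from [5]. Proving a product-space inequality one coordinate at a time is a classical method; see for example Talagrand [10].

**Notation.** For subsets $A,B$ of a metric space, $\Delta(A,B)$ is the set of distances between a point of $A$ and a point of $B$. We write $\Delta(A,y)$ for $\Delta(A,\{y\})$. The *sections* of a subset $A$ of a product are $A_j=\{x:(x,j)\in A\}$, where $j$ is the last coordinate. An empty product is a single point.

## 2. Large alphabets

For a finite set $S$ of integers, let $\operatorname{run}(S)$ be the largest number of consecutive integers in $S$, with $\operatorname{run}(\emptyset)=0$.

We need the next lemma only for $\mathbf A=B=C$, when its left side is just $|C|$. Allowing $\mathbf A$ to be random is what makes the induction work.

**Lemma 3.** *Put $h=q^{1/4}$ and let $n,k\ge0$ be integers. Let $B\subseteq[q]^n$ be fixed, and let $\mathbf A$ be a random subset of $[q]^n$ with any distribution. Suppose that $\operatorname{run}\Delta(\mathbf A,y)\le k$ for every $y\in B$ and every outcome of $\mathbf A$. Then*
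$$\Phi(\mathbf A,B):=\sum_{y\in B}\sqrt{\mathbb P(y\in\mathbf A)}\ \le\ (3h^3)^n\,h^k .$$

*Proof.* We use induction on $n$. If $n=0$, then $\Phi\le1$. If $k=0$, then $B$ is empty or $\mathbf A$ is always empty, so $\Phi=0$.

Now let $n,k\ge1$. Put
$$\mathbf N_j=\bigcup_{i\ne j}\mathbf A_i,\qquad B_*=\bigcup_jB_j,$$
and let $J\in[q]$ be uniform and independent of $\mathbf A$. For $y\in B_j$, the set $\Delta(\mathbf A,(y,j))$ contains
$$\Delta(\mathbf A_j\cap\mathbf N_j,\,y)+\{0,1\},\qquad \Delta(\mathbf N_j,y)+1,\qquad\text{and a translate of }\Delta(\mathbf A_J,y).$$
So the induction hypothesis applies to $(\mathbf A_j\cap\mathbf N_j,B_j)$ with parameter $k-1$, and to $(\mathbf N_j,B_j)$ and $(\mathbf A_J,B_*)$ with parameter $k$.

We claim that
$$\Phi(\mathbf A,B)\ \le\ \sum_{j=1}^q\Phi(\mathbf A_j\cap\mathbf N_j,B_j)\ +\ \frac1h\sum_{j=1}^q\Phi(\mathbf N_j,B_j)\ +\ h^3\,\Phi(\mathbf A_J,B_*).\tag{1}$$
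Since $q=h^4$, each of the three terms on the right is at most $(3h^3)^{n-1}h^{k+3}$. So (1) completes the induction.

To prove (1), first note that
$$\sqrt z\le h^{-1}\sqrt{1-z}+hz\qquad(0\le z\le1).\tag{2}$$
Indeed, if $\sqrt z\ge1/h$ then $\sqrt z\le hz$. Otherwise $\sqrt z\le\sqrt z\,(\sqrt{1-z}+\sqrt z)\le h^{-1}\sqrt{1-z}+z$.

Fix $y\in B_*$, and put
$$u=\mathbb P\Big(y\in\bigcup_i\mathbf A_i\Big),\qquad p_j=\mathbb P(y\in\mathbf A_j\setminus\mathbf N_j).$$
We may assume $u>0$, since otherwise the points $(y,j)$ contribute nothing to $\Phi(\mathbf A,B)$. We have $\mathbb P(y\in\mathbf N_j)=u-p_j$. Using $\sqrt{a+b}\le\sqrt a+\sqrt b$, and then (2) with $z=p_j/u$, we obtain
$$\sqrt{\mathbb P(y\in\mathbf A_j)}\ \le\ \sqrt{\mathbb P(y\in\mathbf A_j\cap\mathbf N_j)}+\frac1h\sqrt{\mathbb P(y\in\mathbf N_j)}+\frac{hp_j}{\sqrt u}.\tag{3}$$
The sets $\mathbf A_j\setminus\mathbf N_j$ are disjoint, so $\sum_jp_j\le u$. Also $u\le\sum_i\mathbb P(y\in\mathbf A_i)=q\,\mathbb P(y\in\mathbf A_J)$. Therefore
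$$\sum_j\frac{hp_j}{\sqrt u}\le h\sqrt u\le h^3\sqrt{\mathbb P(y\in\mathbf A_J)} .$$
Summing (3) over those $j$ with $y\in B_j$, and then over $y\in B_*$, gives (1). $\square$

*Proof of Theorem 2(a).* For $y\in C$ we have $\Delta(C,y)\subseteq\{0,\dots,n\}\setminus\{d\}$. Hence $\operatorname{run}\Delta(C,y)\le\max(d,n-d)=n-t$. Lemma 3 with $\mathbf A=B=C$ gives
$$|C|\le(3h^3)^nh^{n-t}=3^nq^{\,n-t/4}.\qquad\square$$

## 3. Small alphabets

In the Hamming metric, $[3]$ is a 3-cycle (a *triangle*) and $[2]^2$ is a 4-cycle (a *square*). We treat the two together.

Let $X=X_1\times\dots\times X_m$ be a product of triangles and squares, with distance the sum of the graph distances in the factors. Let $w_i\in\{1,2\}$ be the diameter of $X_i$, and put $w(S)=\sum_{i\in S}w_i$. We write $\mu$ for the density of a set in the product that contains it.

The next lemma says that, for two dense sets, most factors can be switched on or off independently in the distance. Each switch costs a factor $1-O(\eta^2)$ in the product of the densities, while each other coordinate gains a factor $1+\eta$. In the Frankl–Rödl argument the corresponding cost is of first order in $\eta$. Making it second order lets the induction run through all the coordinates, with no appeal to isoperimetry.

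**Lemma 4.** *Let $0<\eta\le1/15$ and let $A,B\subseteq X$ be nonempty. There are an integer $c$ and a set $F\subseteq[m]$ such that $c+w(S)\in\Delta(A,B)$ for all $S\subseteq F$, and*
$$\mu(A)\mu(B)\,(1+\eta)^{m-|F|}\,(1-55\eta^2)^{|F|}\le1 .$$

*Proof.* We use induction on $m$, the case $m=0$ being trivial. For $A',B'\subseteq X_1\times\dots\times X_{m-1}$, put $a(A')=\mu(A')/\mu(A)$ and $b(B')=\mu(B')/\mu(B)$. Call the pair $(A',B')$

- *rigid* if $\Delta(A,B)$ contains a translate of $\Delta(A',B')$;
- *flexible* if $\Delta(A,B)$ contains $\Delta(A',B')+\{0,w_m\}$.

It suffices to find a rigid pair with $a(A')b(B')\ge1+\eta$, or a flexible pair with $a(A')b(B')\ge1-55\eta^2$. In either case both sets are nonempty. We then apply the induction hypothesis to them, translating $c$ in the first case and adding $m$ to $F$ in the second.

Suppose there is no such rigid pair. Every pair $(A_j,B_k)$ is rigid, and some $k$ has $b(B_k)\ge1$. So $a(A_j)\le1+\eta$ for all $j$. There are at most four numbers $a(A_j)$ and their mean is $1$, so each is at least $1-3\eta$. The same bounds hold for $b(B_j)$.

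Let $j,k\in X_m$ be at distance $w_m$. In both the triangle and the square they have a common neighbour $l$, so $(A_j\cup A_k,B_l)$ is rigid. Hence
$$1-3\eta\le a(A_j\cup A_k)\le\frac{1+\eta}{1-3\eta}\le1+5\eta .$$
The identity
$$a(A_j\cap A_k)+a(A_j\cup A_k)=a(A_j)+a(A_k)\tag{4}$$
then gives $1-11\eta\le a(A_j\cap A_k)\le1+\eta$. By symmetry, the same estimates hold for $B$.

The two pairs
$$(A_j\cap A_k,\ B_j\cup B_k)\qquad\text{and}\qquad(A_j\cup A_k,\ B_j\cap B_k)$$
are flexible, because a point of the union extends by at least one of $j,k$, and a point of the intersection extends by both.

Choose $\{j,k\}$ uniformly among the pairs at distance $w_m$, and let $(A',B')$ be one of these two flexible pairs, chosen by a fair coin. By (4) and its analogue for $B$, we have $\mathbb E\,a(A')=\mathbb E\,b(B')=1$. Therefore
$$\mathbb E\big[a(A')b(B')\big]=1+\mathbb E\big[(a(A')-1)(b(B')-1)\big]\ge1-(5\eta)(11\eta).$$
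Some outcome is the required flexible pair. $\square$

**Corollary 5.** *Let $X$ be a product of $m\le n$ triangles and squares, with diameter $W=w([m])$. Let $s>0$ and $A\subseteq X$, and let $d\notin\Delta(A,A)$ be an integer with $2s\le d\le W-2s$. Suppose that either*

1. *at least $s$ factors are triangles, or*
2. *$d$ and all elements of $\Delta(A,A)$ are even.*

*Then $\mu(A)\le\exp\big(-s^2/(600n)\big)$.*

*Proof.* We may assume $A\ne\emptyset$. Apply Lemma 4 with $B=A$ and $\eta=s/(200n)$. Since $4s\le W\le2n$, we have $\eta\le1/400$.

Suppose that $m-|F|<s$. Then $w(F)>W-2s$. Both $c$ and $c+w(F)$ are distances, so they lie in $[0,W]$. It follows that
$$c<2s\le d\le W-2s<c+w(F).$$
The subset sums of a list of ones and twos include every even integer from $0$ to the total, and every integer in that range if the list contains a one. In case 1, some $i\in F$ has $w_i=1$. In case 2, $d-c$ is even. Either way $d=c+w(S)$ for some $S\subseteq F$, a contradiction.

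Thus $m-|F|\ge s$, and Lemma 4 gives
$$2\ln\mu(A)\le-s\ln(1+\eta)-n\ln(1-55\eta^2)\le-0.99\,s\eta+56\,n\eta^2\le-\frac{s^2}{300n}.\qquad\square$$

*Proof of Theorem 2(b).* Put $\alpha=|C|/q^n$.

Suppose $q\ge3$. By averaging, there are three-element sets $Q_i\subseteq[q]$ such that $C$ has density at least $\alpha$ in $Q_1\times\dots\times Q_n$. This is a product of $n$ triangles. Case 1 of Corollary 5, with $s=t/2$, gives $\alpha\le\exp(-t^2/(2400n))$.

Suppose $q=2$ and $d$ is even. Flipping the first $d$ coordinates maps $C$ into its complement, so $\alpha\le1/2$. This settles the case $t=1$, so let $t\ge2$. If $n$ is odd, pass to the larger of the two sections of $C$. Then keep only the words whose coordinate sum has the more common parity. We obtain a set $A$ in a product of $\lfloor n/2\rfloor$ squares, with all distances even and $\mu(A)\ge\alpha/2\ge\alpha^2$.

Here $W\ge n-1$, so $t/2\le d\le n-t\le W-t/2$. Case 2 of Corollary 5, with $s=t/4$, gives $\alpha^2\le\exp(-t^2/(9600n))$. Hence $\alpha\le\exp(-t^2/(19200n))$. $\square$

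This completes the proof of Theorems 1 and 2.

## 4. The forbidden intersection theorem

Keevash and Long also gave a new proof of the following theorem. It too follows from Corollary 5.

**Theorem 6** (Frankl–Rödl [5], with an explicit constant). *Let $\epsilon>0$, and let $k,l$ be integers with $\max(0,2k-n)+\epsilon n\le l\le k-\epsilon n$. If no two members of $\mathcal A\subseteq\binom{[n]}k$ meet in exactly $l$ elements, then*
$$|\mathcal A|\le e^{-\epsilon^2n/40000}\binom nk .$$

*Proof.* Give $\binom{[n]}k$ the metric $|U\triangle V|/2=k-|U\cap V|$. Then $\mathcal A$ misses the distance $d=k-l$, and $\epsilon n\le d\le\min(k,n-k)-\epsilon n$. Taking complements preserves distances, so we may assume $k\le n/2$. Put $t=\min(d,k-d)\ge\epsilon n$ and $\alpha=|\mathcal A|/\binom nk$. It suffices to show that $\alpha\le\exp(-t^2/(40000n))$.

The family $\mathcal A$ is an independent set in the distance-$d$ graph, which is regular of positive degree. So $\alpha\le1/2$, which settles the case $t\le3$. For $t\ge4$, put $s=\lfloor t/4\rfloor\ge t/8$ and $r=\lfloor k/2\rfloor-s\ge0$.

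Take $s$ triples and $2r$ pairs in $[n]$, all disjoint. This is possible because $3s+4r\le2k\le n$. Choosing one element from each triple and each pair selects $s+2r\le k$ elements and omits $2s+2r\le n-k$ elements. So one fixed set of further elements completes all these choices to $k$-sets.

The resulting family $X$ is isometric to a product of $s$ triangles and $r$ squares. Its diameter is $W=s+2r\ge k-1-s\ge k-2s$, so
$$2s\le d\le k-4s\le W-2s.$$
By averaging over permutations of $[n]$, we may assume that $\mathcal A$ has density at least $\alpha$ in $X$. Case 1 of Corollary 5 gives
$$\alpha\le\exp\big(-s^2/(600n)\big)\le\exp\big(-t^2/(38400n)\big).\qquad\square$$
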